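\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Noether's Problem for Semidirect Products\\ with Non-principal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t\in(\Z/m\Z)^\times$ have order $n$, let $G_{m,n}=C_m\rtimes C_n$ be the corresponding semidirect product, and let $k$ be a field containing $\zeta_m$ and $\zeta_n$. The criterion of Kang and Zhou for the rationality of $k(G_{m,n})$ requires that $m$ be odd and that certain cyclotomic ideals be principal. We allow all $m$, and we show that every prime divisor of $m$ modulo which $t$ has order $1,2,3,4$ or $6$ may be left out of these ideals. It follows that the principal ideal condition is not necessary, even over $\CC$: there are rational fields $\CC(G_{m,n})$ whose ideals have arbitrarily large order in the class group. We also prove that $\CC(G)$ is rational for every extension $G$ of $C_{39}$ or $C_{52}$ by a finite abelian normal subgroup, although $\Z[\zeta_{39}]$ and $\Z[\zeta_{52}]$ are not unique factorization domains.
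\end{abstract}

\section{Introduction}

Let $k$ be a field and $G$ a finite group. Let $G$ permute the variables $x(g)$, $g\in G$, by left translation, and put $k(G)=k(x(g):g\in G)^G$. Noether's problem is to decide whether $k(G)$ is rational, i.e.\ purely transcendental, over $k$. For abelian groups and fields with enough roots of unity the answer is affirmative by Fischer's theorem. For abelian groups over an arbitrary field, Lenstra \cite{Le} found a necessary and sufficient condition, whose main part is that certain cyclotomic ideals are principal. This article is concerned with the following non-abelian groups.

\begin{defn}\label{d1.1}
Let $t$ be an integer whose order in $(\Z/m\Z)^\times$ is $n$. Put
\[
G_{m,n}=\gen{\sigma,\tau:\sigma^m=\tau^n=1,\ \tau^{-1}\sigma\tau=\sigma^t}.
\]
For a prime power $p^r\,\|\,m$, let $n_p$ be the order of $t$ modulo $p^r$. For $d\mid n$, let $m(d)$ be the product of those $p^r\,\|\,m$ for which $d\mid n_p$, and put
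\[
\fa_d=\gen{\zeta_d-t,\ m(d)}\subset\Z[\zeta_d].
\]
\end{defn}

Two sufficient conditions for rationality are available. The first restricts $n$ to a finite list.

\begin{theorem}[Kang {\cite[Theorem 1.4]{Ka}}]\label{t1.2}
Let $G$ have an abelian normal subgroup with cyclic quotient of order $n$, and let $\zeta_{\exp G}\in k$. If $\Z[\zeta_n]$ is a UFD, then $k(G)$ is rational over $k$.
\end{theorem}

The second was preceded by work of Beneish \cite{Be} and of Chu and Huang \cite{CH}.

\begin{theorem}[Kang and Zhou {\cite[Theorem 1.6]{KZ}}]\label{t1.3}
Let $m$ be odd and $\zeta_m,\zeta_n\in k$. If $\gen{\zeta_d-t,m}$ is principal for every $d\mid n$, then $k(G_{m,n})$ is rational over $k$.
\end{theorem}

The proof in \cite{KZ} treats each ideal $\gen{\tau-t,p^r}$ of $\Z C_n$ as a projective module. This requires that $p\nmid n/n_p$ for all $p\mid m$, as happens when $\gcd\{m,n\}=1$ or when $m$ is a prime power. Under this condition $\gen{\zeta_d-t,m}=\fa_d$. Otherwise the two ideals may lie in different classes, and it is $\fa_d$ that the method produces; see Section 3. We therefore work with $\fa_d$, and we make no claim about Theorem \ref{t1.3} outside that range.

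Lenstra's theorem suggests the question whether $k(G_{m,n})$ is rational \emph{if and only if} all the $\fa_d$ are principal. We will show that it is not so. Our first result relaxes the hypothesis on the ideals and removes the hypothesis that $m$ is odd.

\begin{theorem}\label{t1.4}
Let $m,n,t$ be as in Definition \ref{d1.1}, and let $m=m_1m_2$ with $\gcd\{m_1,m_2\}=1$. Assume that
\begin{enumerate}
\item[(i)] every prime divisor of $m_2$ divides $(t^4-1)(t^6-1)$, and
\item[(ii)] $\gen{\zeta_d-t,\ \gcd\{m_1,m(d)\}}$ is principal for every $d\mid n$.
\end{enumerate}
Then $k(G_{m,n})$ is rational over every field $k$ containing $\zeta_m$ and $\zeta_n$.
\end{theorem}

The choice $m_2=1$ is the principal ideal condition. The choice $m_1=1$ involves no condition on ideals, and it leads to the next theorem.

\begin{theorem}\label{t1.5}
{\rm(1)} Let $G$ be a metacyclic group with a nilpotent normal subgroup of index $1,2,3,4$ or $6$. If $\zeta_{\exp G}\in k$, then $k(G)$ is rational over $k$.

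{\rm(2)} Let $e\in\{3,4,6\}$, let $p>7$ be a prime with $p\equiv1\pmod e$, and put $m=p^2$, $n=ep$. Then $\CC(G_{m,n})$ is rational over $\CC$, but $\fa_n=\gen{\zeta_n-t,m}$ is not principal. The order of its class is divisible by $(p-1)/4$ if $e=4$, and by $(p-1)/6$ otherwise.
\end{theorem}

The UFD hypothesis in Theorem \ref{t1.2} is not necessary either.

\begin{theorem}\label{t1.6}
Let $n=39$ or $52$.

{\rm(1)} If $G$ has an abelian normal subgroup with quotient $C_n$ and $\zeta_{\exp G}\in k$, then $k(G)$ is rational over $k$.

{\rm(2)} If $\zeta_n\in k$, then the multiplicative invariant field $k(M)^{C_n}$ is stably rational over $k$ for every $C_n$-lattice $M$.
\end{theorem}

The rationality assertions are special cases of Theorems \ref{t5.2} and \ref{t6.1}. In Theorem \ref{t5.3} we also increase, for infinitely many $n$, the density of primes obtained by Kang and Zhou. We do not decide whether $\CC(G_{m,n})$ is always rational; in particular, our method does not apply to $G_{47,23}$.

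We explain the idea of the proof. In \cite{KZ} the field $k(G_{m,n})$ is compared with the function field of a torus over a rational base, and the torus is shown to be rational over that base. In our new cases this torus is not even stably rational over the base, so another fibration is needed. We first replace $G_{m,n}$ by an extension $G_1$ of a cyclic group by a Heisenberg group, which yields the same ideal classes. A second abelian normal subgroup of $G_1$ allows us to pass to a group $G_2$, in which the cyclic group acts through $SL_2(\Z)$. The invariant field of $G_2$ is that of a Severi--Brauer variety over a quotient of a product of two-dimensional tori, and its Brauer class can be simplified by explicit changes of variables. We count the variables added at each stage, so that the conclusion is rationality and not only stable rationality.

The orders $2,3,4,6$ have played a similar role before. They occur in the cyclicity theorem of Rowen and Saltman \cite{RS} for division algebras split by semidirect products. Our Lemma \ref{l4.4} is an analogue, for Steinberg symbols, of results of Stafford and Van den Bergh \cite[\S13.6]{SV} and Fryer \cite{Fr} on fixed rings of the $q$-division ring. The exchange of lattices in Lemma \ref{l4.3} is in the spirit of the work of Bessenrodt and Le Bruyn \cite{BL} on generic matrices of degrees $5$ and $7$.

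\medskip
\noindent\textbf{Standing notations.}
All groups acting on fields or lattices are finite, and they act trivially on $k$. We write $C_n$ for the cyclic group of order $n$, $\Phi_n$ for the $n$-th cyclotomic polynomial, and $s(n)$ for the sum of the divisors of $n$. The condition $\zeta_n\in k$ means that $k$ contains a root of unity of order exactly $n$; thus $\operatorname{char}k\nmid n$. For a representation $V$, the field $k(V)$ is the rational function field on a basis of $V$. For a finite abelian group $A$ with $\zeta_{\exp A}\in k$, we put $\widehat A=\Hom(A,k^\times)$.

\section{Preliminaries}

We use the usual terminology of permutation, invertible, flabby and coflabby lattices, the flabby class monoid $F_\pi$, and the flabby class $[M]^{fl}$; see \cite{CTS} or \cite[Section 2]{KZ}. If a group acts on a field $L$ and on a lattice $M$, then it acts on the fraction field $L(M)$ of the group algebra $L[M]$.

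\begin{theorem}[{\cite[Theorem 1]{HK}, \cite[Theorem 3.1]{AHK}}]\label{t2.1}
Let $G$ act on the rational function field $L(x_1,\dots,x_r)$, preserving $L$ and $\sum_iLx_i$. Then $L(x_1,\dots,x_r)^G$ is rational over $L^G$ in each of the following cases: {\rm(1)} $G$ is faithful on $L$; {\rm(2)} $r=1$.
\end{theorem}

\begin{defn}\label{d2.2}
For fields $K,K'$ of transcendence degree at most $D$ over $k$, write $K\approx_DK'$ if they become $k$-isomorphic when variables are adjoined to bring both transcendence degrees to $D$. This is an equivalence relation, and it implies $K\approx_{D+1}K'$.

If $V,V'$ are faithful representations of $G$ of dimension at most $D/2$, then $k(V)^G\approx_Dk(V')^G$, by Theorem \ref{t2.1} applied to $V\oplus V'$. We denote the class of these fields by $\KK_D(G)$.
\end{defn}

\begin{defn}\label{d2.3}
On the $\Gamma$-lattices of rank at most $r$, let $\equiv_r$ be the equivalence relation generated by the pairs $M,M'$ that fit into an exact sequence $0\to M\to M'\to P\to0$ with $P$ a permutation lattice. It preserves flabby classes and is preserved by inflation. It is compatible with direct sums, the bounds $r$ being added.

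A \emph{relation lattice} of a finite $\Gamma$-module $B$ is the kernel of a surjection from a permutation lattice onto $B$. If $M,M'$ are two relation lattices of $B$, the fibre product of the two surjections shows that
\begin{equation}\label{e2.1}
M\equiv_rM'\qquad\text{for }r=\rank M+\rank M'.
\end{equation}
\end{defn}

\begin{lemma}\label{l2.4}
Let $U$ be a faithful representation of $\Gamma$ of dimension $s$. Let $\Gamma$ act on finite abelian groups $A,A'$ with $\zeta_{\exp A},\zeta_{\exp A'}\in k$.

{\rm(1)} If $M\equiv_rM'$, then $k(U)(M)^\Gamma\approx_{r+s}k(U)(M')^\Gamma$.

{\rm(2)} If $M$ is a relation lattice of $\widehat A$, then $k(U)(M)^\Gamma=k(V)^{A\rtimes\Gamma}$ for a faithful representation $V$ of dimension $s+\rank M$.

{\rm(3)} If $\widehat A,\widehat{A'}$ have relation lattices $M\equiv_rM'$, then $\KK_D(A\rtimes\Gamma)=\KK_D(A'\rtimes\Gamma)$ for $D\ge2(r+s)$.
\end{lemma}

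\begin{proof}
(1) Given $0\to M\to M'\to P\to0$, lift a permuted basis of $P$ to $M'$ and apply Theorem \ref{t2.1}(1) to the corresponding monomials.

(2) Let $M$ be the kernel of $P\to\widehat A$, and let a permuted basis $\{x_i\}$ of $P$ map to characters $\chi_i$. Let $a\in A$ fix $U$ and send the variable $x_i$ to $\chi_i(a)x_i$. This defines a faithful linear action of $A\rtimes\Gamma$ on $k(U)(P)$, and $k(U)(P)^A=k(U)(M)$.

(3) follows from (1) and (2).
\end{proof}

For the rest of this section, $\pi=\gen\tau$ is cyclic of order $n$. We identify $\Z\pi/\Phi_d(\tau)$ with $\Z[\zeta_d]$ by $\tau\mapsto\zeta_d$. For a $\pi$-lattice $M$, let $M_{(d)}$ be $M/\Phi_d(\tau)M$ modulo torsion.

\begin{theorem}[Endo and Miyata \cite{EM2}; see also {\cite[Section 4]{KZ}}]\label{t2.5}
Every flabby or coflabby $\pi$-lattice is invertible. Taking the Steinitz classes of the modules $M_{(d)}$ defines an isomorphism $c:F_\pi\to\bigoplus_{d\mid n}\Cl(\Z[\zeta_d])$.
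\end{theorem}

Put $\cl(M)=-c([M]^{fl})$, so that $\cl(M)=c([M])$ when $M$ is invertible. For a finite module $B$, put $\cl(B)=\cl(M)$, where $M$ is any relation lattice of $B$. These classes are additive on direct sums. Inflation from a quotient of $\pi$ only adds zero components.

If a surjection $P\to B$ from a permutation lattice is surjective on the fixed points of every subgroup, then its kernel is coflabby, hence invertible. This applies to the natural map $\Z[B\setminus\{0\}]\to B$.

Let $R=\bigoplus_{\pi'\subset\pi}\Z[\pi/\pi']$, the sum over all subgroups. Its rank is $s(n)$.

\begin{lemma}\label{l2.6}
{\rm(1)} Let $M,M'$ be invertible $\pi$-lattices with $\Q M\simeq\Q M'$ and $\cl(M)=\cl(M')$. If $R$ is a direct summand of $M$, then $M\simeq M'$.

{\rm(2)} If $n\mid12$ and $\fa\subset\Z\pi$ is an ideal of finite index prime to $n$, then $\fa\oplus R$ is a permutation lattice.
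\end{lemma}

\begin{proof}
(1) By Theorem \ref{t2.5}, $M\oplus Q\simeq M'\oplus Q'$ for permutation lattices $Q,Q'$. The transitive permutation characters of a cyclic group are linearly independent, so $Q\simeq Q'$. Moreover, $Q$ is a direct summand of a sum of copies of $M$. Jacobinski's cancellation theorem (\cite{Ja}, \cite[\S51]{CR}) says that such a summand can be cancelled if no simple factor of $\operatorname{End}_{\Q\pi}(\Q M)$ is a totally definite quaternion algebra. Here the simple factors are matrix algebras over fields.

(2) The ideal $\fa$ is projective \cite[Proposition 7.1]{Sw}, and $\Z[\zeta_d]$ is a principal ideal domain for $d\mid12$. Hence $\fa\oplus R\simeq\Z\pi\oplus R$ by (1).
\end{proof}

\section{Some ideal classes of $\Z[\zeta_n]$}

Let $\pi=\gen\tau\simeq C_n$. We first describe the classes that will turn out not to obstruct rationality.

\begin{defn}\label{d3.1}
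Let $p$ be a prime, $a$ an integer of order $e\in\{3,4,6\}$ modulo $p$, and $b\ge0$ an integer with $ep^b\mid n$. Define $\theta(p,a,b)\in\bigoplus_{d\mid n}\Cl(\Z[\zeta_d])$ as follows. Its component at $d=ep^j$, $1\le j\le b$, is the class of $\gen{\zeta_d-a,p}$, and its other components are zero. A sum of such elements belonging to distinct primes $p$ is called \emph{crystallographic}. The empty sum is allowed.
\end{defn}

\begin{lemma}\label{l3.2}
Let $B=\Z/p^r\Z$, where $\tau$ acts as an integer $t$ of order $n_p$ modulo $p^r$. Write $n_p=ep^b$, where $e$ is the order of $t$ modulo $p$.

{\rm(1)} The $d$-th component of $\cl(B)$ is the class of $\gen{\zeta_d-t,p^r}$ if $d\mid n_p$, and is zero otherwise.

{\rm(2)} If $e\le2$, then $\cl(B)=0$. If $e\in\{3,4,6\}$, then $\cl(B)=\theta(p,t,b)$.
\end{lemma}

\begin{proof}
By inflation we may assume $n=n_p$.

Suppose $p=2$. Then $n$ is a power of $2$, and the unique prime over $2$ in each $\Z[\zeta_d]$ is principal. Take $0\to M\to P\to B\to0$ with $M$ invertible and $P$ a permutation lattice. Then $M_{(d)}$ has $2$-power index in the free module $P_{(d)}$. Thus all the classes in the statement are zero.

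Suppose $p$ is odd. As $\pi$ is faithful on $B$, the relation lattice $M=\gen{\tau-t,p^r}\subset\Z\pi$ is projective \cite[Proposition 2.6]{EM1}. The module $M_{(d)}$ is its image $\gen{\zeta_d-t,p^r}$ in $\Z[\zeta_d]$. This proves (1).

The quotient of $\Z[\zeta_d]$ by this ideal is $\Z/\gen{\Phi_d(t),p^r}$. By \cite[Lemma 1]{Ar}, $p\mid\Phi_d(t)$ exactly when $d=ep^j$ for some $j\ge0$, and $p^2\nmid\Phi_d(t)$ if $j\ge1$. So the ideal is the unit ideal unless $d=ep^j$. For $j\ge1$ it is the prime ideal $\gen{\zeta_d-t,p}$, which equals $\gen{1-\zeta_{p^j}}$ if $e\le2$. For $j=0$ and $e\in\{1,2,3,4,6\}$ it lies in a principal ideal domain. This proves (2).
\end{proof}

\begin{lemma}\label{l3.3}
Let $a$ have order $e\in\{3,4,6\}$ modulo the prime $p$, and let $\fp=\gen{\zeta_{ep}-a,p}$. Put $w=4$ if $e=4$, and $w=6$ otherwise. Then $\fp$ and $\bar\fp=\gen{\zeta_{ep}-a^{e-1},p}$ are the two primes over $p$, their classes are inverse to each other, and their order is divisible by $(p-1)/w$.
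\end{lemma}

\begin{proof}
The prime $p$ splits in $\Q(\zeta_e)$, and its two factors are totally ramified in $\Q(\zeta_{ep})$. Hence $\fp\ne\bar\fp$ and $\fp\bar\fp=\gen{1-\zeta_p}$.

Suppose $\fp^j=\gen\beta$, and put $\gamma=\beta/\bar\beta$. Let $u$ be a primitive root modulo $p$, and let $g$ be the automorphism that fixes $\zeta_e$ and sends $\zeta_p$ to $\zeta_p^u$. It fixes $\fp$ and acts trivially on the residue field. Since $\gamma/(1-\zeta_p)^j$ is a unit at $\fp$, we get $g(\gamma)/\gamma\equiv u^j\pmod\fp$.

On the other hand, $g(\gamma)/\gamma=\varepsilon/\bar\varepsilon$ for the unit $\varepsilon=g(\beta)/\beta$. By Kronecker's theorem this is a root of unity. Its order divides $wp$, so its $w$-th power is $1$ modulo $\fp$. Therefore $p-1\mid jw$.
\end{proof}

\begin{remark}
In the situation of Definition \ref{d1.1}, Lemma \ref{l3.2} shows that $\cl(\Z/m\Z)$ has the components $[\fa_d]$. Its proof shows that $\fa_d=\gen{\zeta_d-t,m}$ if $m$ is odd and $p\nmid n/n_p$ for all $p\mid m$. In contrast, take $m=13\cdot79$ and $t$ of order $3$ modulo $13$ and of order $39$ modulo $79$. Then $\gen{\zeta_{39}-t,m}=\fa_{39}\gen{\zeta_{39}-t,13}$, and the last factor is not principal by Lemma \ref{l3.3}.
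\end{remark}

\section{Two extensions of the Heisenberg group}

\begin{defn}\label{d4.1}
Let $N$ be a positive integer prime to $6$, and let $a$ be prime to $N$. We call $(N,a)$ \emph{admissible} if, for each $p^r\,\|\,N$, the order of $a$ modulo $p^r$ lies in $\{1,2,3,4,6\}$. This order is also the order of $a$ modulo $p$; we call it the \emph{type} of $p$. Let $C=\gen\rho$ be the cyclic group whose order is that of $a$ modulo $N$. Put
\[
H(N)=\gen{g,h,z:\ g^N=h^N=z^N=1,\ ghg^{-1}h^{-1}=z,\ z\text{ central}}.
\]
Define two semidirect products $H(N)\rtimes C$ by the following actions of $\rho$:
\begin{align*}
G_1(N,a)&:\quad(g,h,z)\mapsto(g^a,\ h,\ z^a),\\
G_2(N,a)&:\quad(g,h,z)\mapsto(g^a,\ h^{a^{-1}},\ z).
\end{align*}
\end{defn}

If $\zeta_N\in k$, then $H(N)$ has a faithful representation of dimension $N$ in which $z$ acts as $\zeta_N$. By inducing it, we see that $G_1(N,a)$, $G_2(N,a)$ and all their subgroups have faithful representations of dimension $N|C|$. This section is devoted to the following theorem.

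\begin{theorem}\label{t4.2}
Let $(N,a)$ be admissible, with $N>1$ and all types in $\{3,4,6\}$. Put $\nu=N|C|$. If $\zeta_\nu\in k$, then $\KK_{8\nu}(G_1(N,a))$ is the class of $k$.
\end{theorem}

Both groups are semidirect products of $\gen{h,z}$ with the same group $\Gamma=\gen g\rtimes C$. Let $B_i$ be the character group of $\gen{h,z}$, with the $\Gamma$-action coming from $G_i(N,a)$.

\begin{lemma}\label{l4.3}
Suppose that $N>1$ and that all its prime divisors have the same type $e$. There are relation lattices $M_i$ of $B_i$ such that $M_2\equiv_{3N}0$ if $e\le2$, and $M_1\equiv_{2eN}M_2$ if $e\ge3$.
\end{lemma}

\begin{proof}
Let $P=\Z[\Gamma/C]$. We regard it as the ring $\Z\gen g$, on which $g$ acts by multiplication and $\rho$ by $g\mapsto g^a$. Let $I$ be its augmentation ideal, and let $J=P/\gen{1+g+\dots+g^{N-1}}$. Then $I$ and $I^2$ are free $J$-modules of rank one. As $C$ permutes the basis $\{g^i:i\ne0\}$ of $J$ freely, $J$ is a free $\Z C$-module.

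Since $\gcd\{e,N\}=1$, an exact sequence of $\Gamma$-lattices splits as soon as it splits over $\gen g$ and over $C$. It splits over $C$ if either end is $J$.

\medskip
Step 1. Let $\Lambda=\Z[\zeta_e]$, where $\rho$ acts as $\zeta_e$ and $g$ acts trivially. There is an exact sequence of $C$-lattices
\begin{equation}\label{e4.1}
0\to\Lambda\to P_1\to P_2\to0,
\end{equation}
in which $(P_1,P_2)$, for $e=1,2,3,4,6$, is respectively
\[
(\Z,0),\ \ (\Z C_2,\Z),\ \ (\Z C_3,\Z),\ \ (\Z C_4,\Z C_2),\ \ (\Z C_6\oplus\Z,\ \Z C_3\oplus\Z C_2).
\]
The maps are the natural projections, and for $e=6$ the extra generator is sent to the pair of norm elements.

Let $Y_0$ be the fibre product of $P_1\to P_2$ and the augmentation $P_2\otimes P\to P_2$. We have exact sequences
\begin{gather*}
0\to\Lambda\otimes I\to P_1\otimes P\to Y_0\to0,\\
0\to Y_0\to P_1\oplus(P_2\otimes P)\to P_2\to0.
\end{gather*}
The second splits over $\gen g$ through $P_1$, and over $C$ through $P_2\otimes1$. Hence $Y_0\oplus P_2$ is a permutation lattice. Adding $P_2$ to the last two terms of the first sequence, we get
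\begin{equation}\label{e4.2}
\Lambda\otimes I\equiv_r0,\qquad r=N\rank P_1+\rank P_2.
\end{equation}
Here $r\le(e+1)N+e-1$, and $r\le3N$ if $e\le2$.

\medskip
Step 2. We claim that
\begin{equation}\label{e4.3}
\Lambda\otimes I\simeq I^2\quad(e\le2),\qquad\Lambda\otimes I\simeq J\oplus I^2\quad(e\ge3).
\end{equation}
Put $f=g-1$ if $e=1$, $f=g-g^{-1}$ if $e=2$ or $4$, and $f=g-g^a$ if $e=3$. If $e=6$, put
\[
f=(1-\rho^3)(1-\rho^2)g=(g-g^{a^2})(1+g^{-1-a^2}).
\]
In each case $\Phi_e(\rho)f=0$. If $j$ is prime to $N$, then both $g^j-1$ and $g^{2j}-1$ generate $I$, so $1+g^j$ is a unit of $J$. It follows that $I=Jf$ in each case.

Let $\varphi:\Lambda\to I$ be the $C$-map with $\varphi(1)=f$. The map
\[
\Lambda\otimes I\to I^2,\qquad\lambda\otimes v\mapsto\varphi(\lambda)v,
\]
is $\Gamma$-equivariant and $J$-linear, and it sends $1\otimes f$ to the free generator $f^2$. For $e\le2$ it is therefore an isomorphism. For $e\ge3$, put $w=1\otimes\varphi(\zeta_e)-\zeta_e\otimes\varphi(1)$. Then $1\otimes f$ and $w$ form a $J$-basis, and the kernel is $Jw$. Since $\rho$ has determinant $1$ on $\Lambda$, it fixes $w$. So the kernel is isomorphic to $J$ as a $\Gamma$-lattice. The resulting sequence splits over $\gen g$ because $I^2$ is $J$-free, and it splits over $C$. This proves \eqref{e4.3}.

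\medskip
Step 3. Let $\chi$ be the character with $\chi(h)=1$ and $\chi(z)=\zeta_N$. In both $B_1$ and $B_2$, the element $(g-1)\chi$ generates the group $B^0$ of characters trivial on $z$. This group is cyclic of order $N$, and $g$ fixes it. In particular $\chi$ generates both modules.

In $B_2$, $\rho$ fixes $\chi$. Let $M_2$ be the kernel of $P\to B_2$, $1\mapsto\chi$. As $I/I^2$ has order $N$, we have $M_2\cap I=I^2$. Also $M_2/I^2\simeq\Z$. Thus $M_2\equiv_NI^2$. For $e\le2$ the lemma now follows from \eqref{e4.2} and \eqref{e4.3}.

\medskip
Step 4. Let $e\ge3$, and let $M_1$ be the kernel of $\Z\Gamma\to B_1$, $1\mapsto\chi$. Put $\tilde I=\ker(\Z\Gamma\to\Z C)$, which is the lattice induced from the $\gen g$-lattice $I$. Let $X=M_1\cap\tilde I$. Then $M_1/X$ is an ideal of index $N$ in $\Z C$. By Lemma \ref{l2.6}(2), $M_1\equiv_{eN+s(e)}X$.

The $\gen g$-isomorphism $I\to J$, $g-1\mapsto1$, extends to a $\Gamma$-map $\psi:\tilde I\to J$. It splits over $\gen g$ and over $C$. Hence $\tilde I\simeq J\oplus Y$, where $Y=\ker\psi$ has rank $(e-1)(N-1)$.

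In $B_1$ the submodule $B^0$ is trivial, because $\rho$ fixes $h$. Thus $\tilde I\to B^0$ and $\tilde I\to J\to J/(g-1)J$ are two surjections onto the trivial module $\Z/N\Z$. Since $\tilde I$ is generated by the single element $g-1$, they have the same kernel. Therefore
\[
X\simeq(g-1)J\oplus Y\simeq I\oplus Y.
\]
Now use $I\equiv_N0$, $\tilde I\equiv_{eN}0$, \eqref{e4.2} and \eqref{e4.3}. We obtain
\[
M_1\equiv I\oplus Y\equiv Y\equiv Y\oplus J\oplus I^2\simeq\tilde I\oplus I^2\equiv I^2\equiv M_2.
\]
No rank needed here exceeds $(e-1)(N-1)+(e+1)N+e-1=2eN$.
\end{proof}

We next define lattices $\Lambda_e$ of rank two, on which $\rho$ acts with order $e$ and determinant $1$. For $e=3,4,6$ put $\Lambda_e=\Z[\zeta_e]$. For $e=1,2$ put $\Lambda_e=\Z[\zeta_e]^2$.

\begin{lemma}\label{l4.4}
Let $(e,e')$ be $(4,2)$, $(6,3)$ or $(3,1)$, and let $\zeta_e\in k$. Let $F=k(\Lambda_e)=k(x,y)$, where $x,y$ correspond to a basis of $\Lambda_e$. Then the fixed field of $\rho^{e'}$ is $\rho$-equivariantly isomorphic to $k(\Lambda_{e'})=k(u,v)$, where $u,v$ correspond to a basis of $\Lambda_{e'}$, in such a way that $\{x,y\}=\pm\{u,v\}$ in $K_2(F)\otimes\Z[1/6]$.
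\end{lemma}

\begin{proof}
In this group $\{f,f\}=\{f,1\pm f\}=0$, and symbols containing $-1$ or $\zeta_4$ vanish. A change of lattice basis affects $\{x,y\}$ only by a sign.

\medskip
Case 1: $e=4$. We may take $\rho(x)=y$, $\rho(y)=x^{-1}$. Put
\[
u=\frac{x-x^{-1}}{y-y^{-1}},\qquad v=\frac{xy-1}{x-y}.
\]
Then $\rho(u)=-1/u$ and $\rho(v)=-1/v$. Solving for $y$ and substituting, we get
\[
xy=\frac{1+vx}{1+v/x},\qquad(v^2-1)u=(1+vx)(1+v/x).
\]
So $[F:k(u,v)]\le2$, and $k(u,v)$ is the fixed field of $\rho^2$. Furthermore,
\begin{align*}
\{x,y\}&=\{x,1+vx\}-\{x,1+v/x\}=-\{v,1+vx\}-\{v,1+v/x\}\\
&=-\{v,(v^2-1)u\}=\{u,v\}.
\end{align*}
Finally replace $u,v$ by $\zeta_4u,\zeta_4v$, both of which $\rho$ inverts.

\medskip
Case 2: $e=6$. Write $x_1=x$, $x_2=y$, $x_3=(xy)^{-1}$, with indices modulo $3$. We may take $\rho(x_i)=x_{i+1}^{-1}$. Following \cite{SV}, put $s_i=x_i-x_i^{-1}$, and let $u=s_1/s_3$, $v=s_2/s_3$. Since $\rho(s_i)=-s_{i+1}$, the action on $u,v$ is that of $\Lambda_3$. We have
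\[
yu+v/x=-1,\qquad u/y+xv=-1.
\]
Thus $F=k(u,v,x)$ and $u^2=(1+v/x)(1+xv)$. So $k(u,v)$ is the fixed field of $\rho^3$. The two displayed equations also give
\[
0=\{yu,v/x\}+\{u/y,xv\}=2\{u,v\}+2\{x,y\}.
\]

\medskip
Case 3: $e=3$. With $x_i$ as above, we may take $\rho(x_i)=x_{i+1}$. Put $d_i=x_{i+1}-x_{i+2}$ and $w_i=(d_ix_i,d_i)^T\in F^2$. Then $w_1,w_2$ are linearly independent and $w_1+w_2+w_3=0$. So there is a unique matrix $Q=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ with $Qw_i=w_{i+1}$ for all $i$. By uniqueness its entries are fixed by $\rho$. It has trace $-1$ and determinant $1$, and
\begin{equation}\label{e4.4}
\alpha x_i+\beta=x_{i+1}d_{i+1}/d_i,\qquad\gamma x_i+\delta=d_{i+1}/d_i.
\end{equation}
Along the divisor $x_2=x_3$ the $x_i$ are units, while both right-hand sides have a pole for $i=1$ and are units for $i=2$. Consequently none of $\alpha,\beta,\gamma,\delta$ is zero.

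Put $u=\alpha/\delta$ and $v=\beta$. Since $u=-1-1/\delta$ and $\beta\gamma=-(1+\delta+\delta^2)$, the field $k(u,v)$ contains all the entries of $Q$. Expressing $x_2$ and $x_3$ through $Q$ and $Q^{-1}$, we rewrite $x_1x_2x_3=1$ as
\[
x(\alpha x+\beta)(\delta x-\beta)=(\gamma x+\delta)(\alpha-\gamma x).
\]
This is a cubic equation in $x$ with leading coefficient $\alpha\delta\ne0$. As $F=k(u,v,x)$, the fixed field of $\rho$ is $k(u,v)$.

Let $(\lambda,\mu)$ be either row of $Q$. The Steinberg relation gives
\[
\{x_i,\lambda x_i+\mu\}=\{x_i,\mu\}-\{\lambda/\mu,\lambda x_i+\mu\}+\{\lambda,\mu\}.
\]
By \eqref{e4.4} we have $\prod_i(\lambda x_i+\mu)=1=\prod_ix_i$, so the sum over $i$ equals $3\{\lambda,\mu\}$. Also $\{x_i,x_{i+1}\}=\{x,y\}$ for every $i$. Subtracting the sums for the two rows, we find $\{x,y\}=\{\alpha,\beta\}-\{\gamma,\delta\}$. Finally,
\[
\{\beta\gamma,\delta\}=\{1-\delta^3,\delta\}-\{1-\delta,\delta\}=0.
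\]
Hence $\{x,y\}=\{\alpha,\beta\}-\{\delta,\beta\}=\{u,v\}$.
\end{proof}

Let $(N,a)$ be admissible, with $\zeta_{N|C|}\in k$. Suppose $N=N_1\cdots N_r$ with $r\le3$, where the $N_i>1$ are pairwise coprime and all prime divisors of $N_i$ have the same type $e_i$. The $e_i$ need not be distinct. Put
\[
F=k(\Lambda_{e_1}\oplus\dots\oplus\Lambda_{e_r})=k(x_1,y_1,\dots,x_r,y_r),\qquad K=F^C.
\]
The sum of symbol algebras $\sum_i(x_i,y_i)_{N_i}\in\Br(F)[N]$ is $C$-invariant, because the determinants are $1$. As $|C|$ is prime to $N$, restriction identifies $\Br(K)[N]$ with $\Br(F)[N]^C$. Let $\xi\in\Br(K)[N]$ correspond to this sum.

\begin{lemma}\label{l4.5}
Let $\nu\ge\max\{20,N|C|\}$. There is a Severi--Brauer variety $X$ over $K$ of dimension less than $\nu$ whose class generates $\gen\xi$. For every such $X$, the field $K(X)$ belongs to $\KK_{8\nu}(G_2(N,a))$.
\end{lemma}

\begin{proof}
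Step 1. Write $G=G_2(N,a)$ and $\bar G=G/\gen z$. On $E_i=\Hom(\Lambda_{e_i},\mu_{N_i})$ the element $\rho$ is diagonalizable with eigenvalues $a,a^{-1}$. Indeed, it is scalar if $e_i\le2$, and otherwise $a-a^{-1}$ is a unit modulo $N_i$. So we may identify $\bar G$ with $E\rtimes C$, where $E=\prod_iE_i$.

Let $\Lambda=\bigoplus_i\Lambda_{e_i}$. The group $\bar G$ acts faithfully on $\tilde F=k(\Lambda)$, with $E$ multiplying monomials by roots of unity. We identify $\tilde F^E=k(\bigoplus_iN_i\Lambda_{e_i})$ with $F$. Then $\tilde F$ is obtained from $F$ by adjoining the $N_i$-th roots of $x_i,y_i$, and $\tilde F^{\bar G}=K$.

\medskip
Step 2. By \eqref{e4.1}, $\Lambda_{e_i}$ lies in a permutation $C$-lattice $Q_i$ of rank at most $7$, with permutation quotient. The restriction $\Hom(Q_i,\mu_{N_i})\to E_i$ splits as a map of abelian groups, and by averaging it splits over $C$. Hence the action on $\tilde F$ extends to a linear action of $\bar G$ on $k(\bigoplus_iQ_i)=k(V_0)$, where $\dim V_0\le21$.

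Let $W$ be the faithful representation of $G$ of dimension $N|C|$ described after Definition \ref{d4.1}. The element $z$ acts on $W$ as the scalar $\zeta_N$. Since $\dim(V_0\oplus W)\le4\nu$, the field $k(V_0\oplus W)^G$ belongs to $\KK_{8\nu}(G)$. Lifting permuted bases of the $Q_i/\Lambda_{e_i}$ and applying Theorem \ref{t2.1}(1), we see that it is rational over $\tilde F(W)^G$. By Theorem \ref{t2.1}(2), the latter is rational over $\tilde F(\mathbb P(W))^{\bar G}$.

\medskip
Step 3. The last field is $K(X)$, where $X$ is the twist of $\mathbb P(W)$ by $\tilde F/K$. Up to sign, the class of $X$ is the image in $\Br(K)$ of the class in $H^2(\bar G,\mu_N)$ of the central extension $G$. Thus it is killed by $N$. Its restriction to $F$ comes from the extension $H(N)=\prod_iH(N_i)$ of $E$. Since $N_i$ is odd, any basis of $E_i$ lifts to elements of order $N_i$ whose commutator generates the centre of $H(N_i)$. So this restriction is $\sum_ij_i(x_i,y_i)_{N_i}$ with $j_i$ prime to $N_i$. As the $N_i$ are pairwise coprime, the class of $X$ generates $\gen\xi$.

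If $X'$ is another variety as in the statement, then $K(X)$ splits $X'$ and $K(X')$ splits $X$ \cite[Chapter 5]{GS}. Hence $K(X\times X')$ is rational over both fields. Its transcendence degree over $k$ is at most $6+2\nu\le8\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Note that $\nu\ge20$. We keep $\nu$ fixed and write $\KK=\KK_{8\nu}$. The pair $(N,a)$ will be changed several times, but $N|C|$ will always divide $\nu$. Let $N^{(e)}$ denote the part of $N$ formed by the primes of type $e$.

\medskip
Step 1. Apply Lemma \ref{l4.3} to each $N^{(e)}>1$, inflate to $\Gamma$, and take the direct sum. The sum of the corresponding numbers $2eN^{(e)}$ is at most $2\nu$. By Lemma \ref{l2.4}(3),
\[
\KK(G_1(N,a))=\KK(G_2(N,a)).
\]

\medskip
Step 2. We show that, for $e=1$ or $2$, the primes of type $e$ may be deleted without changing $\KK(G_2(N,a))$. Write $N=N^{(e)}N'$ with $N^{(e)}>1$, and let $g_0,h_0,z_0$ be the generators of $H(N^{(e)})$. Then
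\[
G_2(N,a)=\gen{h_0,z_0}\rtimes G',\qquad G'=\gen{g_0}\rtimes G'',\qquad G''=H(N')\rtimes C.
\]
By Lemmas \ref{l4.3} and \ref{l2.4}(3), with $r\le3\nu$ and $s\le\nu$, we have $\KK(G_2(N,a))=\KK(G')$. The character group of $\gen{g_0}$ has a relation lattice $\fa\subset\Z C_e$, and $\fa\equiv_50$ by Lemma \ref{l2.6}(2). Hence $\KK(G')=\KK(G'')$. Finally, a faithful representation of the quotient $G_2(N',a)$ of $G''$, together with a faithful character of $C$, is faithful for $G''$. So $\KK(G'')=\KK(G_2(N',a))$ by Theorem \ref{t2.1}(2).

\medskip
Step 3. Return to the given pair, and form $(K,\xi)$ using the factorization of $N$ by types. Suppose type $4$ occurs. The element of order $2$ in $C$ acts as $-1$ on $\Lambda_4$ and trivially on the other summands. Pass to its fixed field and apply Lemma \ref{l4.4}. Since restriction along a quadratic extension is injective on $N$-torsion, $(K,\gen\xi)$ is also the pair attached to $(N,a')$, where $a'\equiv-1$ modulo $N^{(4)}$ and $a'\equiv a$ modulo $N/N^{(4)}$. By Lemma \ref{l4.5}, $\KK(G_2(N,a))=\KK(G_2(N,a'))$. The primes of type $4$ now have type $2$, and we delete them by Step 2.

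Only the types $3$ and $6$ remain. If type $6$ occurs, the element of order $2$ in $C$ acts non-trivially on $\Lambda_6$ only. The same argument changes type $6$ into type $3$.

If $N>1$ at this stage, we form $(K,\xi)$ anew from the factorization with the single factor $N$. Lemmas \ref{l4.4} and \ref{l4.5} change type $3$ into type $1$, and Step 2 deletes all the remaining primes. We are left with the trivial group.
\end{proof}

\section{The main results}

For $\pi=\gen\tau\simeq C_n$ and $\zeta_n\in k$, let $L=k(u)$ with $\tau(u)=\zeta_nu$. Thus $L^\pi=k(u^n)$.

\begin{lemma}\label{l5.1}
Let $\theta\ne0$ be a crystallographic class. Then $n\ge20$, and there is a finite $\pi$-module $B$, generated by two elements as an abelian group, with the following properties: $\cl(B)=\theta$, and $B$ has a relation lattice $M_0$ of rank at most $n$ such that $L(M_0)^\pi\approx_{8n}k$.
\end{lemma}

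\begin{proof}
Step 1. Write $\theta=\sum_p\theta(p,a_p,b_p)$ with all $b_p\ge1$. Let $e_p$ be the order of $a_p$ modulo $p$, and put $N=\prod_pp^{b_p}$. Choose $a$ such that, for each $p$, it has order $e_p$ modulo $p^{2b_p}$ and $aa_p\equiv1\pmod p$. Then Theorem \ref{t4.2} applies to $(N,a)$, and $\nu=N|C|\ge20$ divides $n$.

We now use the other decomposition
\[
G_1(N,a)=\gen{g,z}\rtimes\pi_0,\qquad\pi_0=C\times\gen h\simeq C_\nu.
\]
Regard $\pi_0$ as a quotient of $\pi$ by $\tau\mapsto\rho h$. Let $B$ be the character group of $\gen{g,z}$. As a module it is generated by the character $g\mapsto1$, $z\mapsto\zeta_N$; let $M_0\subset\Z\pi_0$ be its annihilator. By Lemma \ref{l2.4}(2) and Theorem \ref{t4.2},
\[
L(M_0)^\pi=k(u^{n/\nu})(M_0)^{\pi_0}\approx_{8\nu}k.
\]

\medskip
Step 2. Let $B'=\Z/N^2\Z$, where $\rho$ acts as $a^{-1}$ and $h$ as $1+N$. Let $M'\subset\Z\pi_0$ be its annihilator. For each of $B$ and $B'$, both the image and the cokernel of $h-1$ are isomorphic to $\Z\pi_0/\mathfrak b$, where $\mathfrak b=\gen{h-1,a\rho-1,N}$. Hence $M_0$ and $M'$ both meet $(h-1)\Z\pi_0$ in $(h-1)\mathfrak b$, and both have the image $\gen{a\rho-1,N}$ in $\Z C$. By Lemma \ref{l2.6}(2),
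\[
\cl(B)=\cl((h-1)\mathfrak b)=\cl(B').
\]
On the summand $\Z/p^{2b_p}\Z$ of $B'$, the element $\tau$ acts as an integer of order $e_pp^{b_p}$ that is congruent to $a_p$ modulo $p$. So $\cl(B')=\theta$ by Lemma \ref{l3.2}(2).
\end{proof}

\begin{theorem}\label{t5.2}
Let $G=\gen{A,\tau}$ be a finite group, where $A$ is an abelian normal subgroup. Let $\pi$ be the group of automorphisms of $A$ generated by $\tau$. Assume that $k$ contains $\zeta_{\exp A}$ and $\zeta_l$, where $l$ is the order of $\tau$ in $G$. If the class $\cl(\widehat A)$ of the $\pi$-module $\widehat A$ is crystallographic, then $k(G)$ is rational over $k$.
\end{theorem}

\begin{proof}
Put $n=|\pi|$. By Fischer's theorem we may assume $n\ge2$. We have $n|A|\le|G|$. Also $n<|A|$: this is clear if $A$ is cyclic, and in general it is Horo\v sevski\u\i's theorem \cite[Corollary 3.3]{Is}. Let $P$ be the permutation lattice on the non-trivial characters of $A$, and let $M$ be the kernel of $P\to\widehat A$. Then $M$ is invertible, of rank $|A|-1$.

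\medskip
Step 1. We show that $k(G)\approx_{|G|}L(M)^\pi$.

Let $O$ be the orbit of a non-trivial character $\chi$, and put $r=|O|$. Since $\chi$ is fixed by $\tau^r$, it extends to a character $\tilde\chi$ of $\gen{A,\tau^r}$. The order of $\tilde\chi(\tau^r)$ divides $l/r$, so $\tilde\chi(\tau^r)=\lambda_O^r$ for some $\lambda_O\in\gen{\zeta_l}$. Let $V_O$ be the representation of $G$ induced from $\tilde\chi$. It has a basis of $A$-eigenvectors, indexed by $O$, which $\lambda_O^{-1}\tau$ permutes.

Let $U$ be a faithful character of $G/A$, and put $V=U\oplus\bigoplus_OV_O$. This representation is faithful. Its summands are irreducible and pairwise non-isomorphic, so it is a direct summand of the regular representation. By Theorem \ref{t2.1}(1), $k(G)$ is rational over $k(V)^G$.

Let $A\rtimes\pi$ act on $V$, with the generator of $\pi$ acting as $\lambda_O^{-1}\tau$ on $V_O$ and as $\zeta_n$ on $U$. The groups $G$ and $A\rtimes\pi$ induce the same automorphisms of $\prod_O\mathbb P(V_O)$. By repeated use of Theorem \ref{t2.1}(2), their fixed fields in $k(V)$ are rational over one and the same field. Hence $k(V)^G\simeq k(V)^{A\rtimes\pi}=L(M)^\pi$.

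It remains to prove that $L(M)^\pi\approx_Dk$ for some $D\le n|A|$.

\medskip
Step 2. Suppose $\cl(\widehat A)=0$. By Lemma \ref{l2.6}(1), $M\oplus R\simeq P\oplus R$. By Lemma \ref{l2.4}(1) we may take $D=|A|+s(n)$. This suffices, since $s(n)\le n(n+1)/2\le n|A|/2$.

\medskip
Step 3. Suppose $\cl(\widehat A)\ne0$, and take $B,M_0$ from Lemma \ref{l5.1}. Every subgroup of $B$ is generated by two elements. So there is a map $R^2\to B$ which is surjective on the fixed points of every subgroup of $\pi$. Its kernel $M'$ is invertible, and $\cl(M')=\cl(M)$. By Lemma \ref{l2.6}(1),
\[
M\oplus R^2\simeq M'\oplus P.
\]
Together with \eqref{e2.1} and $\rank M_0\le n\le|A|-1$, this gives $M\equiv_rM'\equiv_rM_0$ for $r=|A|-1+2s(n)$. By Lemmas \ref{l2.4}(1) and \ref{l5.1}, we may take
\[
D=\max\{|A|+2s(n),\ 8n\}.
\]
The proper divisors of $n$ are at most $n/2$, and $20\le n<|A|$. Hence
\[
2s(n)\le n(n+10)/4\le n|A|/2,
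\]
and $D\le n|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Take $A=\gen\sigma$. Then $\widehat A\simeq\Z/m_1\Z\oplus\Z/m_2\Z$, with $\tau$ acting as $t$. By Lemma \ref{l3.2}(1) and the Chinese remainder theorem, the $d$-th component of $\cl(\Z/m_1\Z)$ is the class of the ideal in (ii). So $\cl(\Z/m_1\Z)=0$. By (i), $t$ has order $1,2,3,4$ or $6$ modulo every prime divisor of $m_2$. So $\cl(\Z/m_2\Z)$ is crystallographic by Lemma \ref{l3.2}(2). Theorem \ref{t5.2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
(1) Write $G=\gen{\sigma,\tau}$ with $\tau^{-1}\sigma\tau=\sigma^t$, and let $j$ be the given index. The Fitting subgroup contains $\sigma$ and $\tau^j$. Since it is nilpotent, $t^j\equiv1$ modulo every prime dividing the order of $\sigma$. Apply Lemma \ref{l3.2}(2) and Theorem \ref{t5.2} with $A=\gen\sigma$.

(2) Rationality is Theorem \ref{t1.4} with $m_1=1$. By the proof of Lemma \ref{l3.2}, $\fa_n=\gen{\zeta_n-t,p}$. The assertion on its class is Lemma \ref{l3.3}.
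\end{proof}

Let $h_n$ be the class number of $\Q(\zeta_n)$ and $\phi$ the Euler function. Kang and Zhou \cite[Section 4]{KZ} found a set of primes $\ell$ of Dirichlet density $1/(\phi(n)h_n)$ for which $\CC(G_{\ell,n})$ is rational. In what follows we use the known values $h_{39}=h_{78}=2$ and $h_{52}=3$ \cite[Tables]{Wa}.

\begin{theorem}\label{t5.3}
Let $n=ep$, where $e\in\{3,4,6\}$ and $p>7$ is a prime with $p\equiv1\pmod e$. If $p=13$, then $\CC(G_{\ell,n})$ is rational for every prime $\ell\equiv1\pmod n$. If $p>13$, it is rational for a set of primes $\ell$ of Dirichlet density $3/(\phi(n)h_n)$.
\end{theorem}

\begin{proof}
Let $\fp$ be as in Lemma \ref{l3.3}, and let $\Sigma=\{0,[\fp],[\bar\fp]\}$. This set of classes is Galois stable. For $m=\ell$, the only component of $\cl(\Z/\ell\Z)$ that can be non-zero is the class of the prime $\gen{\zeta_n-t,\ell}$. By Theorem \ref{t5.2}, $\CC(G_{\ell,n})$ is rational if this class lies in $\Sigma$.

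If $p=13$, then $\Sigma$ is the whole class group, by Lemma \ref{l3.3} and the values of $h_n$ above. If $p>13$, then $[\fp]$ has order at least $3$, so $|\Sigma|=3$. The prime ideals of degree one with class in $\Sigma$ have density $3/h_n$, by the Chebotarev theorem for the Hilbert class field. Each prime $\ell\equiv1\pmod n$ has $\phi(n)$ conjugate prime factors, and the assertion follows.
\end{proof}

\begin{example}\label{ex5.4}
The groups $G_{53,52}$ and $G_{79,78}$ are the groups of affine transformations of the line over $\mathbb F_{53}$ and $\mathbb F_{79}$. By Theorem \ref{t5.3}, both $\CC(G_{53,52})$ and $\CC(G_{79,78})$ are rational. The ideals involved are not principal. In fact, they are the ideals that prevent $\Q(C_{53})$ and $\Q(C_{79})$ from being rational over $\Q$ \cite{Le,Pl}.
\end{example}

\section{Multiplicative invariants of cyclic groups}

If $\Z[\zeta_n]$ is a UFD and $\zeta_n\in k$, then $k(M)^{C_n}$ is stably rational for every lattice $M$. This is due to Beneish and Ramsey; see \cite[Section 5]{KZ}, where the same conclusion is derived from the condition $[M]^{fl}=0$. Our method weakens that condition.

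\begin{theorem}\label{t6.1}
Let $\pi\simeq C_n$ and $\zeta_n\in k$. If $M$ is a $\pi$-lattice and $\cl(M)$ is crystallographic, then $k(M)^\pi$ is stably rational over $k$.
\end{theorem}

\begin{proof}
By Theorem \ref{t2.1}(2), $L(M)^\pi$ is rational over $k(M)^\pi$. Put $M_0=0$ if $\cl(M)=0$, and otherwise take $M_0$ from Lemma \ref{l5.1}. Then $[M]^{fl}=[M_0]^{fl}$ by Theorem \ref{t2.5}. Lattices with the same flabby class define stably birational tori \cite{CTS}. Hence $L(M)^\pi$ is stably isomorphic to $L(M_0)^\pi$, which is stably rational over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.6}]
For every proper divisor $d$ of $39$ or $52$ we have $h_d=1$ \cite[Theorem 11.1]{Wa}. As seen in the proof of Theorem \ref{t5.3}, every non-zero ideal class of $\Z[\zeta_{39}]$ or $\Z[\zeta_{52}]$ contains a prime over $13$. Thus, for a cyclic group of order dividing $39$ or $52$, all classes are crystallographic. Now (1) follows from Theorem \ref{t5.2}, and (2) from Theorem \ref{t6.1}.
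\end{proof}

\begin{remark}
If $\cl(M)\ne0$, then $L(M)^\pi$ is not stably rational over $L^\pi=k(u^n)$ \cite{CTS}. Theorem \ref{t6.1} shows that this obstruction can disappear when rationality is tested over $k$. The argument uses twice that $\Z[\zeta_e]$ has rank two, namely in \eqref{e4.3} and in Lemma \ref{l4.4}. It gives no information about the remaining classes.
\end{remark}

\begin{thebibliography}{AHK}

\bibitem[AHK]{AHK} H. Ahmad, M. Hajja and M. Kang, Rationality of some projective linear actions, J. Algebra 228 (2000), 643--658.

\bibitem[Ar]{Ar} E. Artin, The orders of the linear groups, Comm. Pure Appl. Math. 8 (1955), 355--365.

\bibitem[Be]{Be} E. Beneish, Stable rationality of certain invariant fields, J. Algebra 269 (2003), 373--380.

\bibitem[BL]{BL} C. Bessenrodt and L. Le Bruyn, Stable rationality of certain $PGL_n$-quotients, Invent. Math. 104 (1991), 179--199.

\bibitem[CH]{CH} H. Chu and S. Huang, Noether's problem on semidirect product groups, arXiv:1704.07053.

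\bibitem[CR]{CR} C. W. Curtis and I. Reiner, Methods of representation theory, vol.~II, Wiley, 1987.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La $R$-\'equivalence sur les tores, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 175--229.

\bibitem[EM1]{EM1} S. Endo and T. Miyata, Invariants of finite abelian groups, J. Math. Soc. Japan 25 (1973), 7--26.

\bibitem[EM2]{EM2} S. Endo and T. Miyata, On a classification of the function fields of algebraic tori, Nagoya Math. J. 56 (1975), 85--104.

\bibitem[Fr]{Fr} S. Fryer, The $q$-division ring and its fixed rings, arXiv:1310.5071.

\bibitem[GS]{GS} P. Gille and T. Szamuely, Central simple algebras and Galois cohomology, Cambridge Univ. Press, 2006.

\bibitem[HK]{HK} M. Hajja and M. Kang, Some actions of symmetric groups, J. Algebra 177 (1995), 511--535.

\bibitem[Is]{Is} I. M. Isaacs, Finite group theory, Amer. Math. Soc., 2008.

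\bibitem[Ja]{Ja} H. Jacobinski, Genera and decompositions of lattices over orders, Acta Math. 121 (1968), 1--29.

\bibitem[Ka]{Ka} M. Kang, Rationality problem for some meta-abelian groups, J. Algebra 322 (2009), 1214--1219.

\bibitem[KZ]{KZ} M. Kang and J. Zhou, Noether's problem for some semidirect products, arXiv:1703.01010.

\bibitem[Le]{Le} H. W. Lenstra, Jr., Rational functions invariant under a finite abelian group, Invent. Math. 25 (1974), 299--325.

\bibitem[Pl]{Pl} B. Plans, On Noether's rationality problem for cyclic groups over $\Q$, arXiv:1605.09228.

\bibitem[RS]{RS} L. H. Rowen and D. J. Saltman, Semidirect product division algebras, Israel J. Math. 96 (1996), 527--552.

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, Noncommutative curves and noncommutative surfaces, Bull. Amer. Math. Soc. 38 (2001), 171--216.

\bibitem[Sw]{Sw} R. G. Swan, Induced representations and projective modules, Ann. of Math. 71 (1960), 552--578.

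\bibitem[Wa]{Wa} L. C. Washington, Introduction to cyclotomic fields, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
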